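\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\tor}{\mathfrak t}
\newcommand{\zz}{\mathfrak z}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\En}{\mathcal E}
\newcommand{\Z}{\mathcal Z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{On the classical vacua and the boundary energies of the affine Toda equations on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the simply laced affine Toda equations on the half-line with integrable boundary conditions. When all boundary couplings are positive, we prove that the vacuum energy equals
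$$
h\tan\Big(\frac{\pi}{2h}\Big)(m_1+\cdots+m_r),
$$
where $h$ is the Coxeter number and $m_1,\dots,m_r$ are the masses. This is the classical limit of a formula conjectured by Fateev and by Fateev and Onofri. In types $D$ and $E$, and for every choice of signs of the couplings, we show that the energy and the reflection factors of any static solution are given explicitly by $r$ integers. We determine these integers for positive couplings. In types $D_r$ and $E_7$, no other choice of signs admits a nondegenerate vacuum.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Let $\g$ be a complex simple Lie algebra of type $A$, $D$ or $E$, with Cartan subalgebra $\hh$ and simple roots $\alpha_1,\dots,\alpha_r$. We normalize the invariant form by $(\alpha_i,\alpha_i)=2$ and use it to identify Cartan subalgebras with their duals. Let $\alpha_0$ be the lowest root and $I=\{0,\dots,r\}$. The marks $n_i$ are defined by $n_0=1$ and $\sum_{i\in I} n_i\alpha_i=0$, and $h=\sum_{i\in I} n_i$ is the Coxeter number. The affine Toda equation for a field $\phi(y,t)\in\hh_{\mathbb R}$ is
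\begin{equation}\label{toda}
\phi_{tt}-\phi_{yy}+\nabla\mathcal V(\phi)=0,\qquad \mathcal V(\phi)=\sum_{i\in I}n_i\big(e^{(\alpha_i,\phi)}-1\big).
\end{equation}
Its masses $m_1,\dots,m_r$ are the square roots of the eigenvalues of $\sum_{i\in I} n_i\,\alpha_i\otimes\alpha_i$.

On the whole line the vacuum is $\phi=0$. On the half-line, an integrable boundary potential usually pushes the vacuum away from zero. Its energy is then a total integral along a nonlinear trajectory, and the purpose of this paper is to evaluate that integral.

\subsection{Integrable boundary conditions and their vacua}

The integrable boundary conditions for \eqref{toda} on $y\ge0$ were found by Corrigan, Dorey, Rietdijk and Sasaki \cite{CDRS} and by Bowcock, Corrigan, Dorey and Rietdijk \cite{BCDR}. For $r\geq2$, apart from the Neumann condition, they are indexed by signs $\eta\in\{\pm1\}^I$. Put
$$
a_i(y)=\eta_i\sqrt{n_i}\,e^{(\alpha_i,\phi(y))/2}.
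$$
The energy of a time-independent field $\phi\in H^1((0,\infty);\hh_{\mathbb R})$ is
\begin{equation}\label{energy}
\En_\eta[\phi]=\int_0^\infty\Big(\frac12|\phi'|^2+\mathcal V(\phi)\Big)dy+2\sum_{i\in I}a_i(0).
\end{equation}
A \emph{static solution} is a solution of
\begin{equation}\label{static}
\phi''=\sum_{i\in I}a_i^2\alpha_i,\qquad \phi'(0)=\sum_{i\in I}a_i(0)\alpha_i,\qquad \phi(+\infty)=0,
\end{equation}
and a \emph{vacuum} is a static solution that minimizes $\En_\eta$. Small oscillations of frequency $\omega$ about a static solution satisfy
\begin{equation}\label{lin}
-\xi''+\sum_{i\in I}a_i^2(\alpha_i,\xi)\alpha_i=\omega^2\xi,\qquad
\mathcal B\xi:=\xi'(0)-\frac12\sum_{i\in I}a_i(0)(\alpha_i,\xi(0))\alpha_i=0.
\end{equation}
We call $\phi$ \emph{nondegenerate} if \eqref{lin} with $\omega=0$ has no nonzero decaying solution. We write $\eta=+$ if all signs are positive, and call $\eta$ \emph{even} or \emph{odd} according as $\prod_i\eta_i^{n_i}$ is $1$ or $-1$.

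The earlier work on this problem can be summarized as follows.
\begin{itemize}
\item In type $A$ with $\eta=+$ the vacuum is $\phi=0$. Static solutions and reflection factors for other signs were constructed from tau functions by Bowcock \cite{Bow} and by Bowcock and Perkins \cite{BP}. Earlier computations of classical reflection factors are in \cite{CDR}. Fujii and Sasaki \cite{FS} pointed out that negative couplings can cause instabilities.
\item In types $D$ and $E$, the field $\phi=0$ is not a solution. For $\eta=+$, Fateev \cite{Fat} and Fateev and Onofri \cite{FO1,FO2} conjectured an exact formula for the boundary energy of the quantum theory. In our normalization, its classical limit is
\begin{equation}\label{FO}
\min\En_+=h\tan\Big(\frac{\pi}{2h}\Big)\sum_{l=1}^rm_l.
\end{equation}
They also gave explicit multisoliton expressions for the vacua. Their derivation uses conjectural one-point functions and reflection amplitudes of the quantum theory, and is supported by consistency checks.
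\end{itemize}
We are not aware of a proof of \eqref{FO} in general. The proof below uses no quantum input and does not require solving \eqref{static}.

\subsection{Coxeter geometry of the masses}

Unless stated otherwise, $\g$ is from now on of type $D_r$ $(r\ge4)$, $E_6$, $E_7$ or $E_8$. Then $h$ is even and the affine Dynkin diagram is a tree. We write $i\sim j$ for adjacency in this tree.

Let $e_i,f_i$ $(i\in I)$ be the vectors of a Chevalley basis belonging to $\pm\alpha_i$, so that $[e_i,f_j]=\delta_{ij}\alpha_i$. Let $G$ be the adjoint group and $\pr:\g\to\hh$ the orthogonal projection. Set $q=e^{\pi\ii/h}$ and
$$
E_+=\sum_{i\in I}\eta_i\sqrt{n_i}\,e_i,\qquad E_-=\sum_{i\in I}\eta_i\sqrt{n_i}\,f_i .
$$
Let $\sigma\in G$ be given by $\sigma e_i=q^2e_i$ and $\sigma f_i=q^{-2}f_i$. We need two classical facts; see \cite{Kos,Ste,Fre,FLO}.

\begin{itemize}
\item[(C1)] The elements $E_\pm$ are regular semisimple and have the same centralizer $\tor$. Let $\Phi$ and $W$ be the root system and the Weyl group of $\tor$, and choose root vectors with $(X_\gamma,X_{-\gamma})=1$. Then $\sigma$ acts on $\tor$ as a Coxeter element, and $\Phi$ splits into $r$ orbits of size $h$. One has
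$$\gamma(E_\pm)=m_\gamma e^{\pm\ii\vartheta_\gamma},\qquad m_\gamma>0,\quad\vartheta_\gamma\in\mathbb R.$$
The vectors $\pr X_\gamma$, one from each orbit, form an eigenbasis of $\sum n_i\alpha_i\otimes\alpha_i$ with eigenvalues $m_\gamma^2$.
\item[(C2)] The numbers $\gamma(E_+)$ lie on $2h$ equally spaced rays. If $\Pi,\Pi'$ are the sets of roots on two adjacent rays, then $\Pi\cup(-\Pi')$ is a simple system. Its longest element is $w_0=\sigma^{h/2}|_{\tor}$, and $\Pi$, $-\Pi'$ are the colour classes of its bipartite Dynkin diagram. The set $\Pi\cup\Pi'$ meets each orbit once. This labels the orbits by the vertices $l$ of the finite Dynkin diagram, and $(m_l)$ is a Perron--Frobenius vector of that diagram.
\end{itemize}

Put $\bar\gamma=-w_0\gamma$, and let $l\mapsto\bar l$ be the corresponding involution of the diagram. If $d(l)$ is the distance from $l$ to the branch vertex, we define
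\begin{equation}\label{eps}
\varepsilon_l=\begin{cases}(-1)^{h/2+d(l)},&\bar l=l,\\ 0,&\bar l\ne l.\end{cases}
\end{equation}
Functions of $l$ will also be regarded as $\sigma$-invariant functions on $\Phi$.

\subsection{Statement of results}

\begin{thm}\label{thm1}
Let $\g$ be of type $A$, $D$ or $E$ and let $\eta=+$. There is a unique static solution. It is a nondegenerate vacuum, and its energy is given by \eqref{FO}.

In types $D$ and $E$, let $J$ be the $I\times I$ matrix with $J_{ij}=\sqrt{a_i(0)a_j(0)}$ for $i\sim j$ and $J_{ij}=0$ otherwise. The positive eigenvalues of $J$, with multiplicity, are the masses $m_l$ with $d(l)$ even.
\end{thm}

\begin{rem}
Take $\g=E_6$. By uniqueness, the numbers $a_i(0)$ take values $A,B,C$ at the outer, middle and central vertices of the affine diagram. The last assertion of the theorem gives $AB=3-\sqrt3$ and $BC=1+\sqrt3$. Hence $AB^2C=2\sqrt3$, as the constraint $\prod a_i^{n_i}=\prod n_i^{n_i/2}$ requires.
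\end{rem}

The next theorem covers all $2^{r+1}$ boundary conditions.

\begin{thm}\label{thm2}
Let $\g$ be of type $D$ or $E$, and let $\phi$ be a static solution for any $\eta$. There are integers $j_1,\dots,j_r$ with the following properties.
\begin{itemize}
\item[(a)] The energy is $\En_\eta[\phi]=h\sum_{l}j_lm_l$.
\item[(b)] For each $\gamma\in\Phi$ and real $\theta\ne0$, problem \eqref{lin} with $\omega=m_\gamma\cosh\theta$ has a solution
$$
\xi(y)=\big(e^{-\ii py}+R_\gamma(\theta)e^{\ii py}\big)\pr X_\gamma+o(1),\qquad y\to+\infty,
$$
where $p=m_\gamma\sinh\theta$ and
\begin{equation}\label{refl}
R_\gamma(\theta)=\prod_{\beta\in\Phi}\Big(1+\ii e^{\theta+\ii(\vartheta_\beta-\vartheta_\gamma)}\Big)^{j_\beta(\beta,\gamma)}.
\end{equation}
\item[(c)] If $\eta=+$, then $j_l=\varepsilon_l$ for all $l$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm3}
Let $\g$ be of type $D$ or $E$. If $\eta\neq+$ is even, there is no nondegenerate vacuum. If $\eta$ is odd and $\g$ is of type $D_r$ or $E_7$, there is no static solution.
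\end{thm}

\begin{rem}
All of these results concern the classical theory. We do not prove the quantum formulas of \cite{Fat,FO1}, or the formula for the full vector $\phi(0)$ proposed there.
\end{rem}

\subsection{An application to non-simply laced theories}

A symmetry of the affine diagram induces an isometry of $\hh_{\mathbb R}$ that preserves $\En_+$, and so it fixes the vacuum. The non-simply laced Toda equations are obtained by restricting \eqref{toda} to the fixed spaces of such symmetries. Therefore \eqref{FO} also gives their vacuum energies, for the boundary condition and the normalization inherited from $\En_+$. For example, the value is $18\sqrt2-6\sqrt6$ for $G_2^{(1)}$, obtained from $D_4$. It is $24\sqrt{3-\sqrt6}$ for $F_4^{(1)}$ and $D_4^{(3)}$, obtained from $E_6$.

\subsection{Organization of the paper}

In Section \ref{sec2} we diagonalize the Lax pair of \eqref{static} and recover the integral of the potential from the diagonalizing matrix. In Section \ref{sec3} we show that the boundary condition produces a rational function $D(\lambda)$ with values in a torus. Its derivative at $0$ gives the energy, and its zeros and poles give the integers $j_l$. A degeneration to a symplectic Lie algebra then yields $j_l\ge\varepsilon_l$. In Section \ref{sec4}, comparison with the trial field $\phi=0$ forces equality. The required facts about the masses are collected in the Appendix.

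\section{The Lax pair and differential identities}\label{sec2}

Let $\phi$ be a static solution. Since $0$ is a hyperbolic equilibrium, $\phi$ and $\phi'$ are $O(e^{-\kappa y})$ for some $\kappa>0$. Conservation of the Hamiltonian gives $\frac12|\phi'|^2=\mathcal V(\phi)$, so that
\begin{equation}\label{virial}
\En_\eta[\phi]=2\int_0^\infty\mathcal V(\phi)\,dy+2\sum_{i}a_i(0).
\end{equation}
The equation implies $L'=[M,L]$, where
$$
L=\phi'+\sum_ia_i(\lambda e_i-\lambda^{-1}f_i),\qquad M=-\frac12\sum_ia_i(\lambda e_i+\lambda^{-1}f_i).
$$
As $y\to+\infty$, these tend to
$$L_0(\lambda)=\lambda E_+-\lambda^{-1}E_-,\qquad M_0(\lambda)=-\tfrac12(\lambda E_++\lambda^{-1}E_-).$$
The boundary condition says that
\begin{equation}\label{N}
L(0,\lambda)=\sum_ia_i(0)N_i(\lambda),\qquad N_i(\lambda):=\alpha_i+\lambda e_i-\lambda^{-1}f_i=-\lambda^{-1}e^{-\lambda\ad e_i}f_i .
\end{equation}
In particular, each $N_i(\lambda)$ is conjugate to a root vector.

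Let $\chi:\g\to\tor/W$ be the adjoint quotient map. Put
$$
\Z=\{\zeta:\zeta^{2h}=1\},\qquad \Pi_\zeta=\{\beta\in\Phi:e^{-\ii\vartheta_\beta}=\zeta\}.
$$
By (C2), the roots in $\Pi_\zeta$ are mutually orthogonal. Let $W_\zeta$ be the group generated by their reflections, and let $c_\zeta$ be the product of these reflections. For $\zeta\in\Z$, composing the Chevalley involution with a power of $\sigma$ gives an involution $\iota_\zeta$ of $\g$ with
$$
\iota_\zeta e_i=\zeta^{-2}f_i,\qquad \iota_\zeta f_i=\zeta^2e_i,\qquad \iota_\zeta|_{\hh}=-1.
$$
It satisfies
\begin{equation}\label{iota}
\iota_\zeta L(\lambda)=-L(\zeta^2/\lambda),\quad \iota_\zeta M(\lambda)=M(\zeta^2/\lambda),\quad \iota_\zeta N_i(\lambda)=-N_i(\zeta^2/\lambda),\quad \chi\circ(-\iota_\zeta)=\chi .
\end{equation}
The last identity holds because invariant polynomials are determined by their values on $\hh$.

\begin{lem}\label{lem:cox}
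For $\lambda\in\C^*$, the element $L_0(\lambda)$ is regular unless $\lambda\in\Z$. For $\zeta\in\Z$, the roots vanishing on $L_0(\zeta)$ are $\pm\Pi_\zeta$, and $\beta(M_0(\zeta))=-m_\beta$ for $\beta\in\Pi_\zeta$. Moreover,
$$\iota_\zeta|_{\tor}=-c_\zeta,\qquad c_\zeta c_{\ii\zeta}=w_0.$$
\end{lem}

\begin{proof}
The involution $\iota_\zeta$ preserves $\tor$, and $\pr\iota_\zeta=-\pr$. By (C1), it therefore preserves each $\sigma$-orbit in $\Phi$. Since $(\iota_1\gamma)(E_+)=\overline{\gamma(E_+)}$, the number $\gamma(E_+)^h$ is real. Thus the rays in (C2) are those through $\Z$. The assertions about $L_0$ and $M_0$ follow from the formula for $\gamma(E_\pm)$.

For $\beta\in\Pi_\zeta$ we have $(\iota_\zeta\beta)(E_+)=\beta(E_+)$. The map $\gamma\mapsto\gamma(E_+)$ is injective on each orbit, so $\iota_\zeta\beta=\beta$. By \eqref{iota}, the map $-\iota_\zeta|_{\tor}$ belongs to $W$ and fixes $L_0(\zeta)$. Hence it lies in $W_\zeta$, and it must equal $c_\zeta$. Finally, $\iota_\zeta\iota_{\ii\zeta}=\sigma^{h/2}$.
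\end{proof}

The next lemma reads a total integral off a solution of the Lax pair at a distinguished value of the spectral parameter. This device is used for the Painlev\'e II equation in \cite{BBDI,DXZ}.

\begin{lem}\label{lem:U}
For $\lambda\in\C^*\setminus\Z$ there is a unique function $U(\cdot,\lambda):[0,\infty)\to G$ such that
\begin{equation}\label{U}
L=UL_0,\qquad M=UM_0+U'U^{-1},\qquad U(+\infty,\lambda)=1.
\end{equation}
It is rational in $\lambda$ and holomorphic on $\mathbb P^1\setminus\Z$, and it has the following local forms.
\begin{itemize}
\item[(a)] As $\lambda\to0$,
$$U(0,\lambda)=e^{-\ad\phi(0)/2}\big(1+\lambda\ad Y+O(\lambda^2)\big),\qquad (Y,E_-)=\int_0^\infty\mathcal V(\phi)\,dy.$$
\item[(b)] Near $\zeta\in\Z$,
\begin{equation}\label{Uloc}
U=V\exp\Big(\sum_{\beta\in\Pi_\zeta}u_\beta\ad X_\beta\Big).
\end{equation}
Here $V(y,\lambda)\in G$ is holomorphic at $\zeta$, $V(+\infty,\lambda)=1$, and the scalars $u_\beta(y,\lambda)$ have at most simple poles at $\zeta$.
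\end{itemize}
\end{lem}

\begin{proof}
Two solutions of \eqref{U} differ by a constant element of the torus $T=\exp(\ad\tor)$, which gives uniqueness. It suffices to construct $U$ locally in $\lambda$ and for large $y$. Indeed, the linear equation in \eqref{U} extends $U$ to $y\geq0$ and preserves the form \eqref{Uloc}.

Fix $\zeta\in\C^*$ and let $\zz$ be the centralizer of $L_0(\zeta)$. The map
\begin{equation}\label{slice}
\zz^\perp\times\zz\ni(Z,X)\longmapsto e^{\ad Z}X
\end{equation}
is biholomorphic near $(0,L_0(\zeta))$. So, for $\lambda$ near $\zeta$, a gauge transformation $1+O(e^{-\kappa y})$, holomorphic in $\lambda$, takes $(L,M)$ to a pair
$$(\tilde L,\tilde M)=(L_0,M_0)+O(e^{-\kappa y})\quad\text{with }\tilde L\in\zz.$$
Since $\tilde L'=[\tilde M,\tilde L]$ and $\ad\tilde L$ is invertible on $\zz^\perp$, we also have $\tilde M\in\zz$. The central part of $\tilde L$ is constant. The central part of $\tilde M-M_0$ is removed by a further gauge transformation, obtained by integrating it from $+\infty$. If $\zeta\notin\Z$, then $\zz=\tor$ and the construction is finished.

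If $\zeta\in\Z$, there remains one copy of $\mathfrak{sl}_2$ for each $\beta\in\Pi_\zeta$. Write it in $2\times2$ matrices with $X_\beta$ upper triangular. The component of $M_0$ is $\operatorname{diag}(-b,b)$, where $b=-\beta(M_0)/2$ has positive real part. The usual Volterra equation gives a solution
$$\psi=e^{-by}\big((1,0)^{\mathsf T}+O(e^{-\kappa y})\big)$$
of $\psi'=\tilde M\psi$ that is holomorphic in $\lambda$. It spans the decaying solutions, so it is an eigenvector of $\tilde L$ with constant eigenvalue.

Now gauge by the lower triangular unimodular matrix with first column $e^{by}\psi$. After doing this for each $\beta$, the pair has the form
$$\Big(L_0+\sum_\beta g_\beta X_\beta,\ M_0+\sum_\beta \hat g_\beta X_\beta\Big),$$
with coefficients that are holomorphic in $\lambda$ and decay in $y$. Let $V$ be the product of the transformations made so far, and put $u_\beta=-g_\beta/\beta(L_0)$. For $\lambda\neq\zeta$, the transformation \eqref{Uloc} takes $L$ to $L_0$. It takes $M$ to an element of $M_0+\sum\C X_\beta$ that commutes with $L_0$, that is, to $M_0$. This proves (b).

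Near $\lambda=0$ we apply the first construction to $(\lambda L,M-L/2)$, and near $\lambda=\infty$ to $(L/\lambda,M+L/2)$. Thus $U$ is holomorphic at both points, and hence rational. By \eqref{U},
$$
U'U^{-1}=-\frac12\phi'-\lambda\sum_ia_ie_i+\lambda UE_+ .
$$
Expanding at $\lambda=0$ gives $U=e^{-\ad\phi/2}(1+\lambda\ad Y(y)+\cdots)$, where
$$Y'=\sum_i\eta_i\sqrt{n_i}\,\big(1-e^{(\alpha_i,\phi)}\big)e_i,\qquad Y(+\infty)=0.$$
Pairing with $E_-$ and integrating proves (a).
\end{proof}

We abbreviate $U(0,\lambda)$ to $U(\lambda)$. For $\gamma\in\Phi$, define
$$
\xi_\gamma(y,\lambda)=e^{\gamma(M_0(\lambda))y}\pr\big(U(y,\lambda)X_\gamma\big),\qquad
s_\gamma(\lambda)=\big((N_i(\lambda),U(\lambda)X_\gamma)\big)_{i\in I}\in\C^I .
$$

\begin{lem}\label{lem:xi}
The function $\xi_\gamma$ solves the differential equation in \eqref{lin} with $\omega^2=-\gamma(L_0)^2/4$, and
\begin{equation}\label{Bxi}
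\mathcal B\xi_\gamma=-\frac12\sum_ia_i(0)\,s_{\gamma,i}\,\alpha_i .
\end{equation}
If $\phi$ is nondegenerate and $\zeta\in\Z$, the vectors $s_\beta$, $\beta\in\Pi_\zeta$, are holomorphic and linearly independent at $\zeta$.
\end{lem}

\begin{proof}
Put $\Xi=e^{\gamma(M_0)y}UX_\gamma$ and $b=\gamma(L_0)/2$. Then $\Xi'=[M,\Xi]$ and $[L,\Xi]=2b\,\Xi$. With $A=\lambda\sum a_ie_i$ and $B=\lambda^{-1}\sum a_if_i$, these relations become
$$
\Xi'-b\,\Xi=-[\tfrac12\phi'+A,\Xi],\qquad \Xi'+b\,\Xi=[\tfrac12\phi'-B,\Xi].
$$
Let $\Xi_{-1}$ be the component of $\Xi$ in the $q^{-2}$-eigenspace of $\sigma$. Then
$$\xi_\gamma'-b\,\xi_\gamma=-[A,\Xi_{-1}],\qquad \Xi_{-1}'+b\,\Xi_{-1}=[\tfrac12\phi',\Xi_{-1}]-[B,\xi_\gamma].$$
Since $A'=[\frac12\phi',A]$ and $[A,\Xi_{-1}]\in\hh$, we obtain
$$\xi_\gamma''-b^2\xi_\gamma=[A,[B,\xi_\gamma]]=\sum_i a_i^2(\alpha_i,\xi_\gamma)\alpha_i.$$
Next, $\xi_\gamma'=\pr[M,\Xi]=-\frac12\sum a_i(\Xi,\lambda e_i-\lambda^{-1}f_i)\alpha_i$, which gives \eqref{Bxi}.

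For $\beta\in\Pi_\zeta$, formula \eqref{Uloc} shows that $UX_\beta=VX_\beta$ is holomorphic at $\zeta$, and that
$$\xi_\beta(y,\zeta)=e^{-m_\beta y}(\pr X_\beta+o(1)).$$
These are decaying solutions with $\omega=0$, and they are linearly independent by (C1). A linear relation among the $s_\beta(\zeta)$ would contradict nondegeneracy, by \eqref{Bxi}.
\end{proof}

\section{The boundary matrix and its singularities}\label{sec3}

\subsection{The Lie algebra generated by the $N_i$}

Let $(x_i)_{i\in I}$ be elements of a complex Lie algebra with an invariant symmetric form. We call this family \emph{electrical} if
\begin{itemize}
\item $[x_i,[x_i,X]]=-2(x_i,X)x_i$ for all $X$;
\item $(x_i,x_j)=-1$ for $i\sim j$;
\item $(x_i,x_j)=0$ and $[x_i,x_j]=0$ for all other pairs $i,j$.
\end{itemize}
By \eqref{N}, the family $N(\lambda)=(N_i(\lambda))$ is electrical. Up to scaling, such families satisfy the relations of the electrical Lie algebras of Lam and Pylyavskyy \cite{LP}, and generators of the form \eqref{N} appear in \cite{BGG}.

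A \emph{moment of degree $n$} is a number $(v(x),w(x))$, where $v,w$ are Lie monomials of total length $n$. The following lemma is a variant of results of Draisma and in 't panhuis \cite{DP} on Lie algebras generated by extremal elements. The proof adapts their comparison with the affine Kac--Moody algebra.

\begin{lem}\label{lem:mom}
Fix a Lie monomial $w_*$ such that $w_*(e_1,\dots,e_r)$ is a highest root vector, and put $\Delta(x)=(x_0,w_*(x_1,\dots,x_r))$. Every moment of an electrical family is a universal polynomial in $\Delta(x)$. Every moment of odd degree vanishes.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the free Lie algebra on generators $\mathsf x_i$, $i\in I$. Let $\mathcal A$ be its quotient by the relations
$$[\mathsf x_i,\mathsf x_j]=0\quad(i\not\sim j),\qquad [\mathsf x_i,[\mathsf x_i,w]]=0\quad (w\in\mathcal F).$$
For a Lie algebra $\mathfrak a$, let $S(\mathfrak a)$ be its symmetric square modulo $u\cdot[v,w]=[u,v]\cdot w$. The moments of a family define a linear form on $S(\mathcal F)$.

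The kernel of $S(\mathcal F)\to S(\mathcal A)$ is spanned by products of a monomial $v$ with a defining relation. On such a product the linear form equals either $0$ or $-2(x_i,w(x))(v(x),x_i)$. The latter is a product of two moments of smaller degree, and their degrees add up to the original one. Since $\Delta$ has even degree $h$, the lemma follows by induction from this claim:
\begin{center}
in degrees greater than two, $S(\mathcal A)$ is spanned by $\mathsf x_0\cdot w_*$.
\end{center}

By the Gabber--Kac theorem \cite[Theorem 9.11]{Kac}, the Serre relations define the positive part of the affine algebra $\hat\g$. So $\mathcal A$ is a quotient of this positive part. Let $\delta$ be the null root, and write $\alpha_i$ for the affine simple roots in this paragraph and the next. The root spaces of height $h+1$ are
$$\hat\g_{\delta+\alpha_i}=[\mathsf x_i,[\mathsf x_i,\hat\g_{\delta-\alpha_i}]],$$
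and they vanish in $\mathcal A$. Thus we only have to consider $\mathsf x_i\cdot[X_1,X_2]$, where $X_1,X_2$ belong to positive real roots $\gamma_1,\gamma_2$ whose sum is a root of height at most $h$.

If $(\gamma_1,\alpha_i)\geq0$ or $(\gamma_2,\alpha_i)\ge0$, then $\mathsf x_i$ commutes with $X_1$ or $X_2$, and the element vanishes. Otherwise $(\gamma_1+\gamma_2,\alpha_i)\le-2$, which forces $\gamma_1+\gamma_2=\delta-\alpha_i$. Finally, for $i\sim j$ and $0\ne X\in\hat\g_{\delta-\alpha_i-\alpha_j}$ we have $\mathsf x_i\cdot[\mathsf x_j,X]=-\mathsf x_j\cdot[\mathsf x_i,X]$. Hence the space $\mathsf x_i\cdot\hat\g_{\delta-\alpha_i}$ does not depend on $i$, and the claim follows.
\end{proof}

The lemma produces a boundary matrix of the kind introduced in \cite{BCDR}.

\begin{pro}\label{pro:K}
There is a rational $G$-valued function $K$ such that
$$
K(\lambda)N_i(\lambda)=-N_i(-\lambda)\quad(i\in I),\qquad K(\lambda)=1+2\lambda\sum_i\ad e_i+O(\lambda^2).
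$$
Moreover, $\chi(X)=\chi(-X)$ for every $X$ in the span of the $N_i(\lambda)$.
\end{pro}

\begin{proof}
Put $F_i(\lambda)=-\lambda N_i(\lambda)=f_i-\lambda\alpha_i-\lambda^2e_i$. The elements $f_0,\dots,f_r$ generate $\g$, so we can choose Lie monomials in them that form a basis. Evaluating the same monomials on $F(\lambda)$ gives a polynomial matrix $P(\lambda)$, which is invertible at $0$.

Suppose that $\lambda\ne0$ and $P(\lambda)$ is invertible. By Lemma \ref{lem:mom}, the spans of the even and of the odd monomials in $N(\lambda)$ are orthogonal. Their sum is $\g$, so they define a $\mathbb Z/2$-grading. Hence $N_i(\lambda)\mapsto-N_i(\lambda)$ extends to an automorphism of $\g$. Its composition with $\sigma^{h/2}$ sends $F_i(\lambda)$ to $F_i(-\lambda)$, and therefore equals
$$K(\lambda):=P(-\lambda)P(\lambda)^{-1}.$$
Since $K(0)=1$, the values of $K$ lie in $G$. Differentiation gives $K'(0)f_i=2\alpha_i$, which determines the derivation $K'(0)$. The last assertion holds for generic $\lambda$ because $\sigma^{h/2}K(\lambda)\in G$, and for all $\lambda\in\C^*$ by continuity.
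\end{proof}

\begin{lem}\label{lem:par}
If all $N_i(\lambda)$ lie in a proper parabolic subalgebra of $\g$, then $\lambda\in\Z$.
\end{lem}

\begin{proof}
The parabolic subalgebra stabilizes a line $\C v$ in a fundamental representation. The $N_i(\lambda)$ are nilpotent, so they annihilate $v$. After conjugating by an element of $\exp\hh$, we may assume that
$$N_i(1)v=0\quad(i\geq1),\qquad N_0(\lambda^h)v=0.$$
The component of $v$ of greatest height is annihilated by $e_1,\dots,e_r$. Thus $v$ has a nonzero highest weight component.

Fix an admissible lattice in the representation. For each extremal weight $\nu$, let $b_\nu$ generate its weight space in the lattice, and let $v_\nu$ be the coefficient of $b_\nu$ in $v$. Suppose that $n=(\nu,\alpha_i)\ge0$ and $N_i(z)v=0$. The weight spaces along $\nu+\mathbb Z\alpha_i$ contain exactly one irreducible $\mathfrak{sl}_2$-module of dimension $n+1$, with extreme vectors $b_\nu$ and $b_{\nu-n\alpha_i}$. By \eqref{N}, the kernel of $N_i(z)$ in this module is spanned by $e^{-ze_i}b_{\nu-n\alpha_i}$. Projecting $v$ onto the module gives
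$$v_\nu=\pm z^n\,v_{\nu-n\alpha_i}.$$
The cases $i\geq1$ show that all $v_\nu$ are nonzero and equal up to sign. Since the representation is fundamental and all roots are conjugate, some extremal weight has $(\nu,\alpha_0)=1$. The case $i=0$ then gives $\lambda^h=\pm1$.
\end{proof}

Orient all edges of the affine tree from one colour class to the other. Let $\Omega$ be the resulting skew-symmetric adjacency matrix, and let $2k$ be its rank.

\begin{lem}\label{lem:sp}
There are $\zeta_0\in\C^*$, depending only on $\g$, and orthogonal roots $\gamma_1,\dots,\gamma_k$ with the following property. For every $x\in\C^I$ there are $\nu_1,\dots,\nu_k\in\C$ such that
\begin{equation}\label{sp}
\chi\Big(\sum_ix_iN_i(\zeta_0)\Big)=\chi\Big(\ii\sum_{n=1}^k\nu_n\gamma_n\Big).
\end{equation}
If all $x_i>0$, one can take for the $\nu_n$ the positive eigenvalues of the matrix $(|\Omega_{ij}|\sqrt{x_ix_j})$.
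\end{lem}

\begin{proof}
Let $v_i$ be the images of the standard basis vectors in the symplectic space $\C^I/\ker\Omega$. The operators $T_i=\Omega(v_i,\cdot)v_i$ form an electrical family in $\mathfrak{sp}_{2k}$, equipped with the trace form. They generate $\mathfrak{sp}_{2k}$. Indeed, identify this algebra with the symmetric square of $\C^{2k}$, so that $T_i$ is proportional to $v_i^2$. Successive brackets along the path from $i$ to $j$ then produce $v_iv_j$.

The Laurent polynomial $\Delta(N(\lambda))$ has nonzero coefficients at $\lambda^{h}$ and $\lambda^{-h}$. So we can choose $\zeta_0\in\C^*$ with $\Delta(N(\zeta_0))=\Delta(T)$. Let $\mathfrak s\subset\g$ be generated by $N(\zeta_0)$, and let $\mathfrak r$ be the kernel of the invariant form on $\mathfrak s$. By Lemma \ref{lem:mom}, the map $N_i(\zeta_0)\mapsto T_i$ induces an isometric isomorphism $\mathfrak s/\mathfrak r\cong\mathfrak{sp}_{2k}$.

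By Cartan's criterion $\mathfrak r$ is solvable, so $\mathfrak s=\mathfrak q\ltimes\mathfrak r$ with $\mathfrak q\cong\mathfrak{sp}_{2k}$. The algebra $\mathfrak s$ is perfect, because $[N_i,[N_i,N_j]]=2N_i$ for $i\sim j$. Hence $\mathfrak r$ acts by zero on every finite-dimensional irreducible $\mathfrak s$-module. An element of $\mathfrak s$ and its projection to $\mathfrak q$ therefore have the same eigenvalues in every representation of $\g$, and so the same image under $\chi$.

The coroots of the positive long roots of $\mathfrak q$ are orthogonal, have square length $2$, and span a Cartan subalgebra of $\mathfrak q$. Conjugate them into $\tor$. As neutral elements of $\mathfrak{sl}_2$-triples they lie in the root lattice, so they are roots $\gamma_n$. This gives \eqref{sp}, where $\pm\ii\nu_n$ are the eigenvalues of $\sum x_iT_i$. That operator is induced by the matrix $(x_i\Omega_{ij})$. For positive $x$ this matrix is similar to $(\Omega_{ij}\sqrt{x_ix_j})$, and the last assertion follows because the tree is bipartite.
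\end{proof}

\subsection{Factorization of the diagonalized boundary matrix}

Given a static solution, define the rational function
$$
D(\lambda)=U(-\lambda)^{-1}K(\lambda)U(\lambda).
$$
By \eqref{N}, we have $K(\lambda)L(0,\lambda)=-L(0,-\lambda)$. Since $L_0(-\lambda)=-L_0(\lambda)$, the element $D(\lambda)$ fixes $L_0(\lambda)$. Thus $D$ takes values in $T$, and $DX_\gamma=D_\gamma X_\gamma$ for rational functions $D_\gamma$. As $K$ preserves the invariant form,
\begin{equation}\label{sD}
s_\gamma(\lambda)=-D_\gamma(\lambda)\,s_\gamma(-\lambda).
\end{equation}

\begin{pro}\label{pro:D}
There is a $\sigma$-invariant function $j:\Phi\to\mathbb Z$ such that
\begin{equation}\label{Dprod}
D_\gamma(\lambda)=\prod_{\beta\in\Phi}\big(1-\lambda e^{\ii\vartheta_\beta}\big)^{-j_\beta(\beta,\gamma)},
\qquad
\En_\eta[\phi]=\sum_{\beta\in\Phi}j_\beta m_\beta .
\end{equation}
\end{pro}

\begin{proof}
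For $\zeta\in\C^*$, the order of $D_\gamma$ at $\zeta$ is additive in $\gamma$. Write it as $-(\gamma,\mu_\zeta)$ with $\mu_\zeta\in\tor$.

Let $\zeta\notin\Z$. The functions $Q_i(\lambda)=U(\lambda)^{-1}N_i(\lambda)$ are holomorphic at $\pm\zeta$, and $D(\lambda)Q_i(\lambda)=-Q_i(-\lambda)$. Hence $Q_i(\zeta)$ has no component along any $X_\gamma$ with $(\gamma,\mu_\zeta)>0$. If $\mu_\zeta$ were nonzero, all $N_i(\zeta)$ would lie in a proper parabolic subalgebra. Lemma \ref{lem:par} thus gives $\mu_\zeta=0$.

Let $\zeta\in\Z$. By \eqref{iota} and the uniqueness of $U$ and $K$,
$$D(\zeta^2/\lambda)=\iota_\zeta D(\lambda)\iota_\zeta^{-1}.$$
So $\iota_\zeta\mu_\zeta=\mu_\zeta$, and Lemma \ref{lem:cox} shows that $\mu_\zeta=\sum_{\beta\in\Pi_\zeta}j_\beta\beta$ for some numbers $j_\beta$. For $\beta\in\Pi_\zeta$ we also get $D_\beta(\zeta^2/\lambda)=D_\beta(\lambda)$. The order $-2j_\beta$ of $D_\beta$ at $\zeta$ is therefore even, so $j_\beta\in\mathbb Z$. Similarly, $D(q^2\lambda)=\sigma D(\lambda)\sigma^{-1}$ shows that $j$ is $\sigma$-invariant. Since $D(0)=1$, the product formula follows.

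By Lemma \ref{lem:U}(a) and Proposition \ref{pro:K}, $D'(0)$ is the adjoint action of
$$2Y+2\sum_ie^{(\alpha_i,\phi(0))/2}e_i.$$
By the product formula, this element equals $\sum_\beta j_\beta e^{\ii\vartheta_\beta}\beta$. Pairing both expressions with $E_-$ and using \eqref{virial} gives the formula for the energy.
\end{proof}

\subsection{Local analysis at the singular points}

Call $\zeta\in\Z$ \emph{heavy} if $\Pi_\zeta$ is the colour class of the branch vertex. Equivalently, $\Pi_\zeta$ contains a root of maximal mass. Heavy and non-heavy points alternate along $\Z$.

\begin{pro}\label{pro:z0}
Suppose that a static solution exists for $\eta$. Then $\zeta_0\in\Z$ and $|\Pi_{\ii\zeta_0}|=k$. If $L_0(\zeta_0)$ lies in the span of $k$ orthogonal roots $\gamma_1,\dots,\gamma_k$, then
\begin{itemize}
\item[(a)] every $\beta\in\Pi_{\zeta_0}$ with $\bar\beta=\beta$ is orthogonal to all $\gamma_n$;
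\item[(b)] the numbers $\frac12|\gamma_n(L_0(\zeta_0))|$ are the masses $m_\beta$, $\beta\in\Pi_{\ii\zeta_0}$.
\end{itemize}
\end{pro}

\begin{proof}
We have $\chi(L(0,\lambda))=\chi(L_0(\lambda))$. By \eqref{N} and Lemma \ref{lem:sp}, roots $\gamma_n$ as in the statement therefore exist. Let $w$ be the product of their reflections. It is an involution with $wL_0(\zeta_0)=-L_0(\zeta_0)$ and $\dim\ker(w+1)=k$. If $L_0(\zeta_0)$ were regular, we would have $w=w_0$, contrary to Lemma \ref{lem:A1}. So $\zeta_0\in\Z$.

Put $c=c_{\ii\zeta_0}=c_{\zeta_0}w_0$. This element also negates $L_0(\zeta_0)$, and it acts on $\Pi_{\zeta_0}$ by $\beta\mapsto\bar\beta$. Hence $w=cu$ with $u\in W_{\zeta_0}$. Thus $w=c$ on $\Pi_{\zeta_0}^\perp$, and $w\beta=\pm\bar\beta$ for $\beta\in\Pi_{\zeta_0}$. Each pair $\beta\ne\bar\beta$ contributes one dimension to both $\ker(w+1)$ and $\ker(c+1)$. Therefore
$$
k=|\Pi_{\ii\zeta_0}|+\#\{\beta\in\Pi_{\zeta_0}:\bar\beta=\beta,\ w\beta=-\beta\}.
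$$
By Lemma \ref{lem:A1}, each colour class has at least $k$ elements. So $|\Pi_{\ii\zeta_0}|=k$ and the last set is empty, which gives (a).

It follows that $u$ is a product of reflections in pairs $\{\beta,\bar\beta\}$. Taking one reflection from each pair gives $u_1\in W_{\zeta_0}$ with $w=u_1cu_1^{-1}$. The roots $u_1^{-1}\gamma_n$ lie in the span of $\Pi_{\ii\zeta_0}$. This set is an orthogonal subset of a simple system, so up to sign and order the $u_1^{-1}\gamma_n$ are its elements. Since $u_1$ fixes $L_0(\zeta_0)$, and $|\beta(L_0(\zeta_0))|=2m_\beta$ for $\beta\in\Pi_{\ii\zeta_0}$, we obtain (b).
\end{proof}

\begin{pro}\label{pro:low}
If $\phi$ is nondegenerate and $\ii\zeta_0$ is heavy, then $j_l\geq\varepsilon_l$ for all $l$.
\end{pro}

\begin{proof}
Let $\zeta\in\Z$ and $\beta\in\Pi_\zeta$, so that $-\beta\in\Pi_{-\zeta}$. By Lemma \ref{lem:xi}, the vector $s_{-\beta}$ is holomorphic and nonzero at $-\zeta$. Then \eqref{sD} and \eqref{Dprod} give
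\begin{equation}\label{ord}
2j_{-\beta}=\operatorname{ord}_\zeta s_{-\beta}.
\end{equation}
From \eqref{Uloc} at $y=0$,
\begin{equation}\label{three}
UX_\beta=VX_\beta,\qquad U\beta=V(\beta-2u_\beta X_\beta),\qquad UX_{-\beta}=V(X_{-\beta}+u_\beta\beta-u_\beta^2X_\beta).
\end{equation}
Put $\rho_\beta=\lim_{\lambda\to\zeta}\beta(L_0(\lambda))u_\beta(0,\lambda)$. We see that $j_{-\beta}\ge-1$ always, and that $j_{-\beta}\geq0$ if $\rho_\beta=0$.

To improve these bounds, we vary the boundary values. Write $a=(a_i(0))$ and $N_x(\lambda)=\sum x_iN_i(\lambda)$. The map $\tor/W_\zeta\to\tor/W$ is biholomorphic near $L_0(\zeta)$. For $(x,\lambda)$ near $(a,\zeta)$, we may therefore represent $\chi(N_x(\lambda))$ by a point $H\in\tor$ near $L_0(\zeta)$, and
$$\Theta_\beta(x,\lambda):=\beta(H)^2$$
is well defined and holomorphic. For $\lambda\ne\zeta$, first order perturbation theory gives
\begin{equation}\label{first}
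\frac{d}{dt}\Theta_\beta(a+tx,\lambda)\Big|_{t=0}=2\beta(L_0(\lambda))\,\big(N_x(\lambda),U(\lambda)\beta\big).
\end{equation}
Letting $\lambda\to\zeta$ and using \eqref{three}, we find
\begin{equation}\label{grad}
\nabla_x\Theta_\beta(a,\zeta)=-4\rho_\beta\,s_\beta(\zeta).
\end{equation}

\emph{The case $\bar\beta\neq\beta$.} By Proposition \ref{pro:K}, $H$ is $W$-conjugate to $-H$. For $\lambda\ne\zeta$ and $x$ close enough to $a$, the conjugating element must negate the regular element $L_0(\lambda)$, so it is $w_0$. Hence $\Theta_\beta=\Theta_{\bar\beta}$ on an open set, and therefore identically. By \eqref{grad}, $\rho_\beta s_\beta(\zeta)=\rho_{\bar\beta}s_{\bar\beta}(\zeta)$. Lemma \ref{lem:xi} gives $\rho_\beta=0$, so $j_{-\beta}\geq0$.

\emph{The case $\bar\beta=\beta$ and $\zeta=\zeta_0$.} At $\lambda=\zeta_0$, Lemma \ref{lem:sp} places $H$ in one of finitely many subspaces spanned by $k$ orthogonal roots. For $x$ near $a$, such a subspace also contains $L_0(\zeta_0)$. Proposition \ref{pro:z0}(a) thus gives
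\begin{equation}\label{pinch}
\Theta_\beta(x,\zeta_0)=0\qquad\text{for all $x$ near $a$.}
\end{equation}
By \eqref{grad}, $\rho_\beta=0$. Together with the previous case, this shows that $U(\lambda)$ is holomorphic at $\zeta_0$.

The left side of \eqref{first} vanishes at $\zeta_0$. By \eqref{iota} it is invariant under $\lambda\mapsto\zeta_0^2/\lambda$, so the zero is at least double. Since $\beta(L_0)$ has a simple zero, the element $Q=U(\zeta_0)^{-1}N_x(\zeta_0)$ satisfies $(Q,\beta)=0$ for all $x\in\C^I$.

By \eqref{slice}, the element $U^{-1}N_{a+tx}(\zeta_0)=L_0(\zeta_0)+tQ$ is conjugate to an element $L_0(\zeta_0)+tQ_{\zz}+O(t^2)$ of $\zz$, where $Q_{\zz}$ is the projection of $Q$. Taking the determinant of its $\mathfrak{sl}_2$-component belonging to $\beta$, we get
$$
\Theta_\beta(a+tx,\zeta_0)=t^2\big[(Q,\beta)^2+4(Q,X_\beta)(Q,X_{-\beta})\big]+O(t^3).
$$
By \eqref{pinch}, the product of the two linear forms $x\cdot s_\beta(\zeta_0)$ and $x\cdot s_{-\beta}(\zeta_0)$ is zero. The first form is nonzero, so $s_{-\beta}(\zeta_0)=0$. Now \eqref{ord} gives $j_{-\beta}>0$, that is, $j_{-\beta}\geq1$.

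If $\bar\beta=\beta$, then $\beta$ and $-\beta$ lie in the same orbit. The point $\zeta_0$ is $h/2$ steps along $\Z$ from the heavy point $\ii\zeta_0$. So the second case covers exactly the orbits with $\varepsilon_l=1$, and the first case covers those with $\varepsilon_l=0$. The bound $j_l\ge-1$ covers the rest.
\end{proof}

\section{Proofs of main theorems}\label{sec4}

\subsection{The vacuum for positive couplings}

\begin{lem}\label{lem:plus}
For $\eta=+$ there is a unique static solution, and it is a nondegenerate vacuum. In types $D$ and $E$ the point $\ii\zeta_0$ is heavy, and the positive eigenvalues of $J$ are the masses $m_l$ with $d(l)$ even.
\end{lem}

\begin{proof}
The $\alpha_i$ span $\hh_{\mathbb R}$ and $\sum n_i\alpha_i=0$, so $\mathcal V(\phi)\geq C|\phi|^2$ for some $C>0$. Hence $\En_+$ is coercive, lower semicontinuous and strictly convex on $H^1$. It has exactly one critical point, which is its minimizer. A decaying solution of \eqref{lin} with $\omega=0$ satisfies
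$$
\int_0^\infty\Big(|\xi'|^2+\sum_ia_i^2|(\alpha_i,\xi)|^2\Big)dy+\frac12\sum_ia_i(0)|(\alpha_i,\xi(0))|^2=0,
$$
and so it vanishes.

By Lemma \ref{lem:sp} and Proposition \ref{pro:z0}(b), the positive eigenvalues of $J$ are the masses in $\Pi_{\ii\zeta_0}$. In types $D_r$ and $E_7$, the equality $|\Pi_{\ii\zeta_0}|=k$ and Lemma \ref{lem:A1} show that $\ii\zeta_0$ is heavy.

In types $E_6$ and $E_8$ we test $J$ on the vector $(\sqrt{a_i(0)})$. Summing over ordered pairs,
$$\sum_{i\sim j}a_i(0)a_j(0)=-(L,L)=-(L_0,L_0)=2h.$$
Also $2\sum a_i(0)\le\En_+[\phi]\le\En_+[0]$. So the largest eigenvalue of $J$ is at least $4h/\En_+[0]$. This exceeds $2.6$ for $E_6$ and $3.7$ for $E_8$. By the table in the Appendix, only the mass of the branch vertex is that large. Thus $\ii\zeta_0$ is heavy.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

Theorem \ref{thm2}(a) is the second formula in \eqref{Dprod}, since each orbit has $h$ elements.

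For (b), take $\lambda=-\ii e^{\theta-\ii\vartheta_\gamma}$, which is not in $\Z$. Then $\gamma(M_0(\lambda))=\ii p$ and $\gamma(L_0(\lambda))=-2\ii\omega$. By Lemma \ref{lem:xi} and \eqref{sD}, the function
$$\xi=\xi_\gamma(\cdot,-\lambda)+D_\gamma(\lambda)^{-1}\xi_\gamma(\cdot,\lambda)$$
solves \eqref{lin}. Since $U(+\infty,\pm\lambda)=1$, it has the stated asymptotics with $R_\gamma=1/D_\gamma(\lambda)$. This is \eqref{refl}.

For (c), let $\eta=+$ and put $\En_*=h\sum\varepsilon_lm_l$. By Lemma \ref{lem:plus} and Proposition \ref{pro:low}, the integers $j_l-\varepsilon_l$ are nonnegative. By minimality and Lemma \ref{lem:A2},
$$
h\sum_l(j_l-\varepsilon_l)m_l=\En_+[\phi]-\En_*\le\En_+[0]-\En_*<h\min_lm_l .
$$
Hence they all vanish, and Theorem \ref{thm2} is proved.

In types $D$ and $E$ we now have $\min\En_+=\En_*$, which is \eqref{FO} by Lemma \ref{lem:A2}. In type $A$, the vacuum is $\phi=0$ and its energy is $2h$. There $m_l=2\sin(\pi l/h)$ and $\sum m_l=2\cot(\pi/2h)$, so \eqref{FO} holds again. The other assertions of Theorem \ref{thm1} are in Lemma \ref{lem:plus}. \qed

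\subsection{Proof of Theorem \ref{thm3}}

Write $E_+^\eta$ to show the dependence on the signs. An element of $\exp(\ad\hh)$ can multiply the $e_i$ by any nonzero numbers $z_i$ with $\prod z_i^{n_i}=1$. Hence $E_+^\eta$ is conjugate to $E_+^+$ for even $\eta$, and to $qE_+^+$ for odd $\eta$. The heavy points are determined by the eigenvalues of $\ad E_+^\eta$ of largest modulus, whereas $\zeta_0$ does not depend on $\eta$. By Lemma \ref{lem:plus}, the point $\ii\zeta_0$ is therefore heavy exactly when $\eta$ is even.

Let $\eta\ne+$ be even and let $\phi$ be a nondegenerate static solution. Proposition \ref{pro:low} and Lemma \ref{lem:A2} give
$$\En_\eta[\phi]\geq\En_*>\En_+[0]-3.$$
But $\En_\eta[0]\le\En_+[0]-4$, so $\phi$ is not a vacuum.

Let $\eta$ be odd and let $\g$ be of type $D_r$ or $E_7$. Then $|\Pi_{\ii\zeta_0}|>k$ by Lemma \ref{lem:A1}. By Proposition \ref{pro:z0}, there is no static solution. \qed

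\appendix
\section{Colour classes and masses}

By (C2), the masses form the Perron--Frobenius vector of the Dynkin diagram, normalized by $\sum m_l^2=2h$. In type $D_r$ we have $h=2r-2$ and
$$
m_l=2\sqrt2\sin(\pi l/h)\quad(1\le l\le r-2),\qquad m_{r-1}=m_r=\sqrt2 .
$$
In type $E$, the rounded values of the masses, of $\En_*=h\sum\varepsilon_lm_l$ and of $\En_+[0]=2\sum\sqrt{n_i}$ are as follows.
\beg{center}
\begin{tabular}{c|c|l|l|c|c}
&$h$&$m_l$ with $d(l)$ even&$m_l$ with $d(l)$ odd&$\En_*$&$\En_+[0]$\\ \hline
$E_6$&12&3.076, 1.126, 1.126&2.175, 2.175, 1.592&17.81&17.95\\
$E_7$&18&3.581, 1.905, 1.244&2.785, 2.449, 1.818, 0.967&23.23&23.41\\
$E_8$&30&4.414, 2.728, 1.493, 0.923&3.590, 2.970, 2.219, 1.835&31.71&31.96
\end{tabular}
\end{center}
In every case the largest mass occurs only at the branch vertex.

\begin{lem}\label{lem:A1}
In the finite diagram, the colour class of the branch vertex has $k$ elements. The other class has $k$ elements in types $E_6,E_8$, and more than $k$ in types $D_r,E_7$. Moreover, $\dim\ker(w_0+1)>k$.
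\end{lem}

\begin{proof}
For a tree, the rank of $\Omega$ is twice the size of a maximum matching. For $D_r,E_6,E_7,E_8$ this gives $k=\lfloor(r-1)/2\rfloor,3,3,4$, respectively. These are the sizes of the class of the branch vertex. The dimension of $\ker(w_0+1)$ is at least $r-1$ in type $D_r$, and it equals $4,7,8$ in types $E_6,E_7,E_8$.
\end{proof}

\begin{lem}\label{lem:A2}
We have $\En_*=h\tan(\pi/2h)\sum_l m_l$ and $\En_+[0]-\En_*<3<h\min_lm_l$.
\end{lem}

\begin{proof}
Put $\tau=\tan(\pi/2h)$. In type $D_r$ we use
$$\sum_{l=1}^{h-1}\sin(\pi l/h)=1/\tau,\qquad \sum_{l=1}^{h-1}(-1)^{l+1}\sin(\pi l/h)=\tau.$$
Here $\varepsilon_l=(-1)^{l+1}$ for $l\le r-2$, while $\varepsilon_{r-1}=\varepsilon_r$ is $1$ for even $r$ and $0$ for odd $r$. We obtain $\sum m_l=\sqrt2(1+1/\tau)$ and $\sum\varepsilon_lm_l=\sqrt2(1+\tau)$, which proves the identity. The inequalities follow from $\En_+[0]=\sqrt2h+8-4\sqrt2$ and $h\min m_l=2\sqrt2\,h\sin(\pi/h)\geq4\sqrt2$.

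In type $E$ the inequalities can be read from the table. For $E_6$ the masses are proportional to $1,1,x,x,\sqrt2,\sqrt2x$ with $x=(1+\sqrt3)/\sqrt2$, and $\tau=(\sqrt2-1)(\sqrt3-\sqrt2)$. The identity reduces to $x-1=(\sqrt3-\sqrt2)(x+1)$, which holds.

For $E_7$ and $E_8$, let $S_\pm$ be the sum of the masses with $\varepsilon_l=\pm1$. The sum of the simple roots in (C2) is a root, so its value at $E_+$ lies on one of the $2h$ rays. Consequently, the argument of $S_+e^{\pi\ii/2h}-S_-e^{-\pi\ii/2h}$ is an odd multiple of $\pi/2h$. Since $h/2$ is odd, this means that
$$\tau\,\frac{S_++S_-}{S_+-S_-}=\tan\Big(\frac\pi4+\frac{n\pi}h\Big)\qquad\text{for some }n\in\mathbb Z.$$
By the table, the left side is within $0.01$ of $1$. Every value of the right side other than $1$ differs from $1$ by more than $0.1$. Hence $S_+-S_-=\tau(S_++S_-)$.
\end{proof}

\end{document}
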